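\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the smoothing effect and large time behavior for nonlinear elastic waves with viscoelastic term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Kagei and Takeda on small solutions of quasi-linear elastic wave equations with viscoelastic damping in $\R^3$: global existence, decay, smoothing effect, and approximation by diffusion waves. The assumptions and the rates are unchanged. The low frequencies are controlled by one elementary estimate for superpositions of plane waves, and the remaining frequencies by the Hausdorff--Young inequality.
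\end{abstract}

\section{Introduction}

This paper concerns small solutions $u=(u_1,u_2,u_3)$ of the Cauchy problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\partial_t^2u-\mu\Delta u-(\lambda+\mu)\nabla\operatorname{div}u-\nu\Delta\partial_tu=F(u),\quad t>0,\ x\in\R^3,\\
&u(0)=f_0,\quad \partial_tu(0)=f_1,
\end{aligned}
\right.
\end{equation}
where $\mu>0$, $\lambda+2\mu>0$ and $\nu>0$. The nonlinear term is $F(u)=B(u,u)$ with $B(u,v)=\nabla u\nabla^2v$. That is, each component of $B(u,v)$ is a linear combination, with constant coefficients, of products of a first derivative of $u$ and a second derivative of $v$. No null condition is imposed.

For $\lambda+\mu=0$, Ponce \cite{Ponce} constructed small global solutions from energy estimates and decay estimates of parabolic type. Jonov and Sideris \cite{JS} treated nonlinearities close to null forms by the vector field method. At low frequencies the linear flow is a diffusion wave, whose oscillation gives additional decay in $L^p$ for $p>2$. This effect was analyzed by Hoff and Zumbrun \cite{HZ}, Shibata \cite{Shibata} and Kobayashi and Shibata \cite{KS}; see Ikehata \cite{Ikehata} for profiles in $L^2$. Kagei and Takeda \cite{KT1} used it to obtain the three theorems below for general Lam\'e constants, and they extended the results to $L^p$-Sobolev spaces in \cite{KT2}. Our purpose is to give a short and self-contained proof of these three theorems.

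The first one gives the global solution and its decay in $L^2$.

\begin{thm}\label{thm:exist}
There is $\varepsilon_0>0$ with the following property. If $(f_0,f_1)\in\{\dot H^3\cap\dot W^{1,1}\}^3\times\{H^1\cap L^1\}^3$ and
\[
\varepsilon:=\|\nabla f_0\|_1+\|\nabla^3f_0\|_2+\|f_1\|_1+\|f_1\|_{H^1}\le\varepsilon_0,
\]
then \eqref{eq:main} has exactly one solution in
\begin{equation}\label{eq:class}
\{C([0,\infty);\dot H^3\cap\dot H^1)\cap C^1([0,\infty);H^1)\}^3 .
\end{equation}
For $t\ge0$ it satisfies
\begin{align*}
\|\nabla^\alpha u(t)\|_2&\le C\varepsilon(1+t)^{-\frac14-\frac\alpha2},&&1\le\alpha\le3,\\
\|\nabla^\alpha\partial_tu(t)\|_2&\le C\varepsilon(1+t)^{-\frac34-\frac\alpha2},&&0\le\alpha\le1.
\end{align*}
\end{thm}

\begin{rem}
The norms of $f_0$ and the equation ignore additive constants. As usual we take the representative of $f_0$ that vanishes at infinity; it belongs to $H^3$ by Lemma \ref{lem:f0}. Throughout, $\alpha$ is an integer. All exponents are affine in $\alpha$, so the bounds for intermediate real orders follow by interpolation.
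\end{rem}

The second theorem describes the smoothing effect.

\begin{thm}\label{thm:smooth}
Let $2\le p<6$. The solution of Theorem \ref{thm:exist} belongs to
\[
\{C^1((0,\infty);\dot W^{2,p}\cap W^{1,\infty})\cap C^2((0,\infty);L^p)\}^3 .
\]
For $0\le\alpha\le1$ and $t>0$ it satisfies
\begin{align*}
\|\nabla^\alpha u(t)\|_\infty&\le C\varepsilon(1+t)^{-\frac32-\frac\alpha2},\\
\|\nabla^2\partial_tu(t)\|_p&\le C\varepsilon(1+t)^{-\frac74+\frac1p}\,t^{-\frac54+\frac3{2p}},\\
\|\nabla^\alpha\partial_tu(t)\|_\infty&\le C\varepsilon(1+t)^{-\frac74}\,t^{-\frac14-\frac\alpha2},\\
\|\partial_t^2u(t)\|_p&\le C\varepsilon(1+t)^{-\frac54+\frac1p}\,t^{-\frac54+\frac3{2p}}.
\end{align*}
The first estimate also holds at $t=0$.
\end{thm}

\begin{rem}
In particular, $u\in W^{1,\infty}(t_0,\infty;W^{1,\infty})$ for every $t_0>0$. In \cite{KT1} this property is written with $t_0=0$. It has to be read with $t_0>0$, because a bound for $\partial_tu$ in $W^{1,\infty}$ up to $t=0$ would force $f_1\in W^{1,\infty}$.
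\end{rem}

To state the third theorem we introduce the profiles. We normalize the Fourier transform by $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$, and we write $r=|\xi|$, $\omega=\xi/|\xi|$ and $\mathcal P=\omega\otimes\omega$. The symbol $\sum_{\beta,\Pi}$ denotes the sum over the two pairs
\[
(\beta,\Pi)=(\sqrt{\lambda+2\mu},\,\mathcal P),\qquad(\beta,\Pi)=(\sqrt\mu,\,\mathcal I_3-\mathcal P),
\]
where $\mathcal I_3$ is the identity matrix. Put
\[
\G_0^{(\beta)}=e^{-\nu tr^2/2}\cos(\beta tr),\qquad \G_1^{(\beta)}=e^{-\nu tr^2/2}\,\frac{\sin(\beta tr)}{\beta r},
\]
\[
m=\int_{\R^3}f_1\,dx+\int_0^\infty\!\!\int_{\R^3}F(u)\,dx\,dt,
\]
and define
\begin{equation}\label{eq:profiles}
\begin{gathered}
G=\sum_{\beta,\Pi}\F^{-1}[\G_1^{(\beta)}\Pi]\,m,\qquad H=\sum_{\beta,\Pi}\F^{-1}[\G_0^{(\beta)}\Pi]\,m,\\
\tilde G=\Delta\sum_{\beta,\Pi}\beta^2\F^{-1}[\G_1^{(\beta)}\Pi]\,m .
\end{gathered}
\end{equation}

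\begin{thm}\label{thm:profile}
As $t\to\infty$, the solution of Theorem \ref{thm:exist} satisfies
\begin{align*}
\|\nabla^\alpha(u-G)(t)\|_2&=o(t^{-\frac14-\frac\alpha2}),&&1\le\alpha\le3,\\
\|\nabla^\alpha(u-G)(t)\|_\infty&=o(t^{-\frac32-\frac\alpha2}),&&0\le\alpha\le1,\\
\|\nabla^\alpha(\partial_tu-H)(t)\|_2&=o(t^{-\frac34-\frac\alpha2}),&&0\le\alpha\le2,\\
\|\nabla^2(\partial_tu-H)(t)\|_p&=o(t^{-\frac52(1-\frac1p)-\frac12}),&&2\le p<6,\\
\|\nabla^\alpha(\partial_tu-H)(t)\|_\infty&=o(t^{-2-\frac\alpha2}),&&0\le\alpha\le1,\\
\|(\partial_t^2u-\tilde G)(t)\|_p&=o(t^{-\frac52(1-\frac1p)}),&&2\le p<6.
\end{align*}
\end{thm}

\begin{rem}
The profiles in \cite{KT1} contain further terms that are linear in $m_0=\int\nabla f_0\,dx$. These terms vanish, since $m_0=0$ for all data under consideration (Lemma \ref{lem:f0}). Formula \eqref{eq:profiles} also corrects two constants. With the unitary Fourier transform used in \cite{KT1}, the profiles need a factor $(2\pi)^{-3/2}$. Moreover, $\tilde G$ is printed there with $-\Delta$ in place of $\Delta$; Remark \ref{rem:sign} shows that the sign in \eqref{eq:profiles} is forced.
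\end{rem}

We now compare the proofs. In \cite{KT1} the low frequency symbols are expanded into several terms. Each term is estimated from $L^1$ to $L^\infty$ and from $L^p$ to $L^p$, by means of estimates for the wave equation and an $L^1$ bound from \cite{KS} for Riesz transforms of the heat kernel. The $L^p$ bounds for the middle and high frequencies are taken from \cite{KT2}. None of these steps is needed here, for the following reasons.
\begin{itemize}
\item After parabolic rescaling, each low frequency symbol is a free wave times an amplitude that is smooth in $t^{-1/2}$ up to $t=\infty$. One estimate (Lemma \ref{lem:wave}) gives the decay when applied to the amplitude, and the profile when applied to the difference between the amplitude and its limit.
\item This estimate uses no derivatives in $\omega$, so Riesz transforms require no separate treatment. Translations in $t$ and $x$ can be absorbed into the amplitude as well.
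\item All other frequencies, including the double characteristic root, obey one pointwise bound. The Hausdorff--Young inequality converts it into every required $L^p$ bound.
\end{itemize}

Several ingredients are known. Plane wave decompositions are classical \cite{John}. The device in Lemma \ref{lem:wave}, two radial integrations by parts followed by an integration over the sphere, is the one used by Szeftel \cite[Section 4]{Szeftel} for wave equations on rough backgrounds. The factorization into a wave and a parabolic part goes back to \cite{HZ}, and our extraction of the mass $m$ is the usual argument for the heat equation. From \cite{KT1} we keep the form of the pointwise high frequency bound, the nonlinear estimates, and the splitting of the Duhamel integral at $t/2$. We prove all of these below, using only the textbook inequalities listed in Section 2.2.

Section 2 fixes the notation and the solution formula. Sections 3 and 4 treat the low and the high frequencies of the linear problem. Theorem \ref{thm:exist} is proved in Section 5, and Theorems \ref{thm:smooth} and \ref{thm:profile} in Section 6.

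\section{Preliminaries}

\subsection{Notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and we use the same notation for scalar, vector and matrix valued functions. For $2\le p\le\infty$ we define $p'$ and $q$ by
\[
\frac1{p'}=1-\frac1p,\qquad\frac1q=\frac12-\frac1p .
\]

Every norm in the three theorems has the form $\|\partial_t^\ell\nabla^\alpha\cdot\|_p$, with $(\ell,\alpha,p)$ as in the following table. We call these triples \emph{admissible}, and we attach to them the numbers
\[
k=\ell+\alpha-1,\qquad\gamma=\frac k2+2-\frac5{2p},\qquad\delta=\max\Big\{0,\ \ell+\frac\alpha2-\frac34-\frac3{2p}\Big\}.
\]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 &p&(\ell,\alpha)&\gamma&\delta\\\hline
\text{(a)}&2&(0,1),(0,2),(0,3),(1,0),(1,1)&\frac14+\frac{\ell+\alpha}2&0\\
\text{(b)}&\infty&(0,0),(0,1)&\frac32+\frac\alpha2&0\\
\text{(c)}&\infty&(1,0),(1,1)&2+\frac\alpha2&\frac14+\frac\alpha2\\
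\text{(d)}&2\le p<6&(1,2),(2,0)&\frac{\ell+\alpha+3}2-\frac5{2p}&\frac54-\frac3{2p}
\end{array}
\]
In all cases
\begin{equation}\label{eq:range}
\delta<1,\qquad\gamma<\tfrac83,\qquad r^k\in L^q_{\rm loc}(\R^3).
\end{equation}
For the last property, note that $k\ge0$ except for the triple $(0,0,\infty)$, where $k=-1$ and $q=2$.

In the linear estimates we fix an admissible triple. There $\nabla^\alpha$ stands for any one partial derivative of order $\alpha$, and $(i\xi)^\alpha=r^\alpha(i\omega)^\alpha$ for its symbol. Constants $C,c>0$ may depend on this triple and on the coefficients of \eqref{eq:main}.

\subsection{Useful estimates}

The Hausdorff--Young inequality states that $\|\F^{-1}h\|_p\le C\|h\|_{p'}$ for $2\le p\le\infty$. Together with the H\"older inequality and the Plancherel theorem, it gives
\begin{equation}\label{eq:HY}
\|\F^{-1}[a\hat g]\|_p\le C\|a\hat g\|_{p'}\le C\|a\|_q\|g\|_2 .
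\end{equation}
We also use the embedding $H^1\subset L^p$ for $2\le p\le6$, and the Gagliardo--Nirenberg--Sobolev inequalities
\begin{equation}\label{eq:Sob}
\|g\|_6\le C\|\nabla g\|_2\quad(g\in H^1),\qquad\|g\|_\infty\le C\|g\|_2^{\frac14}\|\nabla^2g\|_2^{\frac34}\quad(g\in H^2).
\end{equation}

\begin{lem}\label{lem:f0}
Let $\nabla f_0\in L^1$ and $\nabla^3f_0\in L^2$. Then $\int\nabla f_0\,dx=0$. After subtracting a constant from $f_0$, we have
\begin{equation}\label{eq:f0}
\hat f_0=\sum_{j=1}^3\frac{\omega_j}{ir}\,\widehat{\partial_jf_0},\qquad\|f_0\|_{H^3}\le C(\|\nabla f_0\|_1+\|\nabla^3f_0\|_2).
\end{equation}
\end{lem}

\begin{proof}
The functions $g_j=\widehat{\partial_jf_0}$ are bounded and continuous, and $\xi_ng_j=\xi_jg_n$ for all $j,n$. Hence $g_j(\xi)=0$ if $\xi_j=0$ and $\xi\ne0$. By continuity, $g_j(0)=0$.

The same identity shows that $g=\sum_j\omega_jg_j/(ir)$ satisfies $i\xi_ng=g_n$. Thus $\|r^3g\|_2\le C\|\nabla^3f_0\|_2$. Also $|g|\le C\|\nabla f_0\|_1/r$, which is square integrable near the origin. So $\F^{-1}g$ satisfies the $H^3$ bound in \eqref{eq:f0}, and it has the same gradient as $f_0$.
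\end{proof}

\subsection{Solution formula}

We consider the \emph{linear problem} obtained from \eqref{eq:main} by replacing $F(u)$ with a given source $f$. The source is taken in the Banach space $Z$ of all $f\in C([0,\infty);L^1\cap H^1)$ with
\[
\|f\|_Z:=\sup_{t\ge0}\big\{(1+t)^2\|f(t)\|_1+(1+t)^{\frac{11}4}\|f(t)\|_{H^1}\big\}<\infty .
\]
In the linear estimates $\varepsilon$ need not be small, and we put $N=\varepsilon+\|f\|_Z$.

The symbol of $-\mu\Delta-(\lambda+\mu)\nabla\operatorname{div}$ is $\sum_{\beta,\Pi}\beta^2r^2\Pi$. So on the range of each projection $\Pi$ we have to solve
\[
v''+\nu r^2v'+\beta^2r^2v=\Pi\hat f .
\]
The characteristic roots are $\sigma_\pm=\frac12\big({-\nu r^2}\pm\sqrt{\nu^2r^4-4\beta^2r^2}\big)$. The homogeneous solutions with initial values $(0,1)$ and $(1,0)$ are, respectively,
\begin{equation}\label{eq:K}
\K_1(t)=\int_0^te^{\sigma_+(t-s)+\sigma_-s}\,ds,\qquad\K_0(t)=e^{\sigma_+t}-\sigma_+\K_1(t).
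\end{equation}
These formulas remain valid when $\sigma_+=\sigma_-$. For $\ell=0,1,2$ put
\begin{equation}\label{eq:V}
V_\ell(t)=\sum_{\beta,\Pi}\Pi\Big\{\partial_t^\ell\K_0(t)\hat f_0+\partial_t^\ell\K_1(t)\hat f_1+\int_0^t\partial_t^\ell\K_1(t-\tau)\hat f(\tau)\,d\tau\Big\}.
\end{equation}
For every $\xi\ne0$, the function $\hat u=V_0$ is $C^2$ in $t$ and solves the transformed linear problem, with $\partial_t\hat u=V_1$ and $\partial_t^2\hat u=V_2+\hat f$. Conversely, every solution in $C^1([0,\infty);H^1)$ with source in $C([0,\infty);L^1\cap H^1)$ is given by $\hat u=V_0$. Indeed, on each ball in $\xi$ the transformed equation is a linear ordinary differential equation in $L^2$ with bounded coefficients.

Let $r_0=\nu^{-1}\min\{\sqrt\mu,\sqrt{\lambda+2\mu}\}$. Fix a smooth function $\chi(r)$ with $0\le\chi\le1$, equal to $1$ for $r\le r_0/2$ and to $0$ for $r\ge r_0$. Then
\begin{equation}\label{eq:split}
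\partial_t^\ell\nabla^\alpha u=U_L+U_H+\mathbf 1_{\{\ell=2\}}f,
\end{equation}
where $\hat U_L=\chi\,(i\xi)^\alpha V_\ell$ and $\hat U_H=(1-\chi)(i\xi)^\alpha V_\ell$. Finally we define $W_\ell$ by
\begin{equation}\label{eq:W}
\hat W_\ell(t)=\sum_{\beta,\Pi}e^{-\nu tr^2/2}\,\partial_t^\ell\Big(\frac{\sin(\beta tr)}{\beta r}\Big)\,\Pi\,\Big(\int f_1\,dx+\int_0^\infty\!\!\int f\,dx\,d\tau\Big).
\end{equation}
When $f=F(u)$, the functions $W_0,W_1,W_2$ are $G,H,\tilde G$.

\section{Linear estimates for low frequency parts}

\subsection{A dispersive estimate}

Let $w(\rho,\omega)$ be continuous on $[0,\infty)\times S^2$, together with its first two derivatives in $\rho$. We set
\[
[w]=\max_{0\le j\le2}\ \sup_{\rho,\omega}\ e^{\rho}\,|\partial_\rho^jw(\rho,\omega)| .
\]

\begin{lem}\label{lem:wave}
Let $k\ge-1$ be an integer, $\beta>0$ and $2\le p\le\infty$. For $t>0$,
\[
\big\|\F^{-1}\big[r^ke^{\pm i\beta tr}w(\sqrt t\,r,\omega)\big]\big\|_p\le C\,t^{-\frac k2-2+\frac5{2p}}\,[w].
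\]
\end{lem}

\begin{proof}
For $p=2$ this follows from the Plancherel theorem and scaling, since $r^ke^{-r}\in L^2(\R^3)$. In view of $\|g\|_p\le\|g\|_2^{2/p}\|g\|_\infty^{1-2/p}$, it remains to treat $p=\infty$.

Put $\rho=\sqrt t\,r$, $y=x/\sqrt t$, $T=\pm\beta\sqrt t$ and $h=\rho^{k+2}w$. In polar coordinates, the value of the function at $x$ is
\begin{equation}\label{eq:polar}
(2\pi)^{-3}\,t^{-\frac{k+3}2}\int_{S^2}\int_0^\infty e^{i\rho(y\cdot\omega+T)}h(\rho,\omega)\,d\rho\,d\omega .
\end{equation}
Since $h(0,\omega)=0$, two integrations by parts give, for real $s$,
\[
(1+s^2)\int_0^\infty e^{i\rho s}h\,d\rho=-\partial_\rho h(0,\omega)+\int_0^\infty e^{i\rho s}(h-\partial_\rho^2h)\,d\rho .
\]
The right side is bounded by $C[w]$. Hence the double integral in \eqref{eq:polar} is bounded by $C[w]$ times
\[
\int_{S^2}\frac{d\omega}{1+(y\cdot\omega+T)^2}=2\pi\int_{-1}^1\frac{dz}{1+(|y|z+T)^2}.
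\]
If $|y|\ge|T|/2$, the last integral is at most $\pi/|y|\le2\pi/|T|$, as we see by extending it to $\R$. If $|y|\le|T|/2$, it is at most $2/(1+T^2/4)\le2/|T|$. Since $|T|=\beta\sqrt t$, the expression \eqref{eq:polar} is bounded by $Ct^{-\frac k2-2}[w]$.
\end{proof}

\subsection{Approximation of the low frequency parts}

On $[0,2r_0)$ the function $\phi(r)=\sqrt{1-\nu^2r^2/(4\beta^2)}$ is smooth and positive, and
\begin{equation}\label{eq:roots}
\sigma_\pm=-\frac{\nu r^2}2\pm i\beta r\phi=\pm i\beta r-r^2\psi_\pm(r),\qquad\psi_\pm=\frac\nu2\pm\frac{i\nu^2r}{4\beta(1+\phi)} .
\end{equation}
Thus $\psi_\pm$ is smooth, $\operatorname{Re}\psi_\pm=\nu/2$ and $\psi_\pm(0)=\nu/2$.

Let $b(r,\omega)$ be a smooth matrix valued function on $[0,\infty)\times S^2$ that vanishes for $r\ge r_0$. For either choice of sign we call
\[
\kappa(t)=\F^{-1}\big[r^kb(r,\omega)e^{t\sigma_\pm}\big]
\]
a \emph{mode} with amplitude $b$. Its \emph{principal part} is
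\[
\kappa^0(t)=\F^{-1}\big[r^kb(0,\omega)e^{\pm i\beta tr-\nu tr^2/2}\big].
\]
For a finite sum of modes, the principal parts are added.

\begin{lem}\label{lem:mode}
Let $\kappa$ be a finite sum of modes.
\begin{enumerate}
\item[\rm(i)] $\|\kappa(t)\|_p\le C(1+t)^{-\gamma}$ for $t\ge0$, and $\|\kappa^0(t)\|_p\le Ct^{-\gamma}$ for $t>0$.
\item[\rm(ii)] For fixed $\tau\ge0$ and $y\in\R^3$, as $t\to\infty$,
\[
\|\kappa(t-\tau,\cdot-y)-\kappa^0(t)\|_p=O(t^{-\gamma-\frac12}).
\]
\item[\rm(iii)] $\|\kappa(t)*g\|_p\le C(1+t)^{\frac54-\gamma}\|g\|_2$ for $t\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to consider one mode. For $0\le\theta\le1$ let
\[
w_\theta(\rho,\omega)=b(\theta\rho,\omega)\,e^{-\rho^2\psi_\pm(\theta\rho)},
\]
understood as $0$ where $\theta\rho\ge r_0$. By \eqref{eq:roots}, the symbol of $\kappa(t)$ for $t\ge1$ is $r^ke^{\pm i\beta tr}w_\theta(\sqrt t\,r,\omega)$ with $\theta=t^{-1/2}$. The symbol of $\kappa^0(t)$ is the same expression with $\theta=0$.

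The function $w_\theta$ is smooth in $(\theta,\rho)$. Each of its derivatives in these variables is bounded by a polynomial in $\rho$ times $e^{-\nu\rho^2/2}$, uniformly in $\theta$ and $\omega$. Therefore
\[
[w_\theta]\le C,\qquad[w_\theta-w_0]\le C\theta .
\]
Lemma \ref{lem:wave} now gives the bound for $\kappa^0$ in (i), the bound for $\kappa$ when $t\ge1$, and (ii) for $\tau=0$, $y=0$. For $t\le1$ we have $\|\kappa(t)\|_p\le C\|r^k\|_{L^{p'}(r\le r_0)}\le C$, because $k\ge-1$ and $p'\le2$.

For general $\tau$ and $y$, the kernel $\kappa(t-\tau,\cdot-y)$ is the mode with amplitude $b\,e^{-\tau\sigma_\pm(r)-ir\,y\cdot\omega}$. This amplitude agrees with $b$ at $r=0$, so the principal part is still $\kappa^0$. This proves (ii).

Finally, \eqref{eq:range} and scaling give
\[
\|\hat\kappa(t)\|_q\le C\big\|r^ke^{-\nu(1+t)r^2/2}\big\|_q=C(1+t)^{-\frac k2-\frac3{2q}} .
\]
Since $\frac k2+\frac3{2q}=\gamma-\frac54+\frac1p$, assertion (iii) follows from \eqref{eq:HY}.
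\end{proof}

\begin{prop}\label{prop:low}
We have $\|U_L(t)\|_p\le CN(1+t)^{-\gamma}$ for $t\ge0$, and $\|U_L(t)-\nabla^\alpha W_\ell(t)\|_p=o(t^{-\gamma})$ as $t\to\infty$.
\end{prop}

\begin{proof}
We first write $U_L$ in terms of modes. For $0<r\le r_0$, formulas \eqref{eq:K} and \eqref{eq:roots} give
\begin{equation}\label{eq:Klow}
\K_1=\sum_\pm\frac{\pm e^{t\sigma_\pm}}{2i\beta r\phi},\qquad\K_0=\sum_\pm(-\sigma_\mp)\frac{\pm e^{t\sigma_\pm}}{2i\beta r\phi}.
\end{equation}
The function $\sigma_\pm/r$ is smooth and equals $\pm i\beta$ at $r=0$. Hence \eqref{eq:V} and \eqref{eq:f0} yield
\begin{equation}\label{eq:UL}
U_L(t)=\sum_{j=1}^3\kappa_j(t)*\partial_jf_0+\kappa(t)*f_1+\int_0^t\kappa(t-\tau)*f(\tau)\,d\tau .
\end{equation}
Here $\kappa$ and $\kappa_j$ are the sums, over $(\beta,\Pi)$ and $\pm$, of the modes with amplitudes
\[
b_\pm=\pm\frac{\chi}{2i\beta\phi}\Big(\frac{\sigma_\pm}r\Big)^\ell(i\omega)^\alpha\,\Pi\qquad\text{and}\qquad i\omega_j\frac{\sigma_\mp}r\,b_\pm,
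\]
respectively. Evaluating $b_\pm$ at $r=0$ and comparing with \eqref{eq:W}, we find
\begin{equation}\label{eq:kappa0}
\nabla^\alpha W_\ell(t)=\kappa^0(t)\Big(\int f_1\,dx+\int_0^\infty\!\!\int f\,dx\,d\tau\Big).
\end{equation}

By Lemma \ref{lem:mode}(i) and Young's inequality, the terms in \eqref{eq:UL} containing the initial data are bounded by $CN(1+t)^{-\gamma}$. So is the integral over $[0,t/2]$, because $\int_0^\infty\|f(\tau)\|_1\,d\tau\le\|f\|_Z$. Next,
\begin{multline*}
t^\gamma\Big\|\int_0^{t/2}\kappa(t-\tau)*f(\tau)\,d\tau-\kappa^0(t)\int_0^\infty\!\!\int f\,dy\,d\tau\Big\|_p\\
\le\int_0^\infty\!\!\int t^\gamma\big\|\mathbf 1_{\{\tau\le t/2\}}\kappa(t-\tau,\cdot-y)-\kappa^0(t)\big\|_p\,|f(\tau,y)|\,dy\,d\tau .
\end{multline*}
By Lemma \ref{lem:mode}(i) the integrand is at most $C|f(\tau,y)|$, and by (ii) it tends to $0$ pointwise. So the right side tends to $0$ by dominated convergence. The same argument with $\tau=0$ and no time integral gives
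\[
\Big\|\kappa(t)*f_1-\kappa^0(t)\int f_1\,dy\Big\|_p+\sum_{j=1}^3\|\kappa_j(t)*\partial_jf_0\|_p=o(t^{-\gamma}),
\]
where we used $\int\partial_jf_0\,dy=0$.

On the remaining interval $[t/2,t]$ we apply Lemma \ref{lem:mode}(iii). Since $\gamma<\frac83$, we have $(1+s)^{\frac54-\gamma}\le(1+t)^{\frac83-\gamma}(1+s)^{-\frac{17}{12}}$ for $0\le s\le t$. Therefore
\begin{align*}
\int_{t/2}^t\|\kappa(t-\tau)*f(\tau)\|_p\,d\tau&\le CN(1+t)^{-\frac{11}4}\int_0^t(1+s)^{\frac54-\gamma}\,ds\\
&\le CN(1+t)^{-\gamma-\frac1{12}} .
\end{align*}
Adding these estimates and using \eqref{eq:kappa0}, we obtain both assertions.
\end{proof}

\section{Linear estimates for high frequency parts}

In this section $r\ge r_0/2$. We put
\[
\Lambda_t(r)=r^{\alpha-3}\big(1+r^{2\ell}e^{-\nu tr^2/4}\big).
\]

\begin{lem}\label{lem:high}
For $t>0$, and also for $t=0$ if $\delta=0$, we have
\begin{gather}
r^{\alpha-3}|\partial_t^\ell\K_0(t)|+r^{\alpha-1}|\partial_t^\ell\K_1(t)|\le Ce^{-ct}\Lambda_t(r),\label{eq:point}\\
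\|\Lambda_t\|_{L^q(r\ge r_0/2)}\le C(1+t^{-\delta}).\label{eq:Lambda}
\end{gather}
\end{lem}

\begin{proof}
Let $c=\nu r_0^2/16$, so that $c\le\nu r^2/4$ and $c\le\beta^2/\nu$. We claim that
\[
\operatorname{Re}\sigma_-\le-c-\frac{\nu r^2}4,\qquad|\sigma_-|\le Cr^2,\qquad\operatorname{Re}\sigma_+\le-c,\qquad|\sigma_+|\le C .
\]
If the roots are not real, then $\operatorname{Re}\sigma_\pm=-\nu r^2/2$, $|\sigma_\pm|=\beta r$ and $r<2\beta/\nu$. If they are real, then $-\nu r^2\le\sigma_-\le-\nu r^2/2$, and $\sigma_+=\beta^2r^2/\sigma_-$ lies in $[-2\beta^2/\nu,-\beta^2/\nu]$. The claim follows in both cases.

By \eqref{eq:K} we now have
\[
|\K_1(t)|\le e^{-ct}\int_0^te^{-\nu r^2s/4}\,ds\le Ce^{-ct}r^{-2}.
\]
Moreover, \eqref{eq:K} implies
\[
\partial_t^{\ell}\K_1=\sigma_+\partial_t^{\ell-1}\K_1+\sigma_-^{\ell-1}e^{\sigma_-t}\quad(\ell\ge1),\qquad\partial_t^\ell\K_0=\sigma_+^\ell e^{\sigma_+t}-\sigma_+\partial_t^\ell\K_1 .
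\]
The first identity gives \eqref{eq:point} for $\K_1$ by induction on $\ell$, and the second then gives it for $\K_0$.

We turn to \eqref{eq:Lambda}. The function $r^{\alpha-3}$ belongs to $L^q(r\ge r_0/2)$. Indeed, $q=\infty$ and $\alpha\le3$ in case (a); $q=2$ and $\alpha\le1$ in cases (b) and (c); and $q>3$ and $\alpha\le2$ in case (d).

The other term of $\Lambda_t$ is $r^ne^{-\nu tr^2/4}$ with $n=2\ell+\alpha-3$. In cases (a) and (b), $r^n$ itself belongs to $L^q(r\ge r_0/2)$. In case (c) we have $n\ge-1$ and $q=2$, and in case (d) we have $n=1$. So in these two cases the $L^q(\R^3)$ norm of this term is finite, and by scaling it equals $Ct^{-\frac n2-\frac3{2q}}=Ct^{-\delta}$.
\end{proof}

\begin{prop}\label{prop:high}
We have $\|U_H(t)\|_p\le CN\,t^{-\delta}(1+t)^{\delta-\frac{11}4}$ for $t>0$.
\end{prop}

\begin{proof}
By \eqref{eq:V}, \eqref{eq:HY} and Lemma \ref{lem:high},
\begin{align*}
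\|U_H(t)\|_p\le{}&Ce^{-ct}(1+t^{-\delta})\big(\|\nabla^3f_0\|_2+\|\nabla f_1\|_2\big)\\
&+C\int_0^te^{-cs}(1+s^{-\delta})\,\|\nabla f(t-s)\|_2\,ds .
\end{align*}
Since $1+t\le(1+s)(1+t-s)$, we have $\|\nabla f(t-s)\|_2\le N(1+s)^{\frac{11}4}(1+t)^{-\frac{11}4}$. As $\delta<1$, the integral is at most $CN(1+t)^{-\frac{11}4}$. The assertion follows.
\end{proof}

\section{Global existence of solutions}

\subsection{The linear problem}

\begin{prop}\label{prop:lin}
Let $\varepsilon<\infty$ and $f\in Z$. Then $u=S(f_0,f_1,f):=\F^{-1}V_0$ belongs to $C([0,\infty);H^3)\cap C^1([0,\infty);H^1)$ and solves the linear problem. For every admissible triple, $\partial_t^\ell\nabla^\alpha u$ is continuous with values in $L^p$ on $(0,\infty)$, and on $[0,\infty)$ if $\delta=0$. Moreover,
\begin{gather}
\|\partial_t^\ell\nabla^\alpha u(t)\|_p\le CN\,t^{-\delta}(1+t)^{\delta-\gamma},\label{eq:decay}\\
\|\nabla^\alpha(\partial_t^\ell u-W_\ell)(t)\|_p=o(t^{-\gamma})\quad\text{as }t\to\infty.\label{eq:asym}
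\end{gather}
\end{prop}

\begin{proof}
The last term in \eqref{eq:split} occurs only for $p<6$. It is then continuous in $L^p$ and bounded by $CN(1+t)^{-\frac{11}4}$. Since $\gamma<\frac{11}4$, Propositions \ref{prop:low} and \ref{prop:high} give \eqref{eq:decay} and \eqref{eq:asym}.

To prove continuity, extend $\Lambda_t$ to $r<r_0/2$ by $\Lambda_t=r^k$. Then $\Lambda_t$ is nonincreasing in $t$, and $\|\Lambda_t\|_q\le C(1+t^{-\delta})$ by \eqref{eq:range} and \eqref{eq:Lambda}. From \eqref{eq:Klow} and \eqref{eq:point} we get, for all $r>0$,
\[
r^\alpha|\partial_t^\ell\K_0|\le C(1+r)^3\Lambda_t,\qquad r^\alpha|\partial_t^\ell\K_1|\le C(1+r)\Lambda_t .
\]
By H\"older's inequality and dominated convergence, the first two terms of $(i\xi)^\alpha V_\ell$ are therefore continuous in $L^{p'}$ for $t>0$, and for $t\ge0$ if $\delta=0$. In the same way, $(i\xi)^\alpha\partial_t^\ell\K_1(s)\hat g$ is continuous in $L^{p'}$ as a function of $(s,g)\in(0,\infty)\times H^1$, and
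\begin{equation}\label{eq:local}
\|r^\alpha\partial_t^\ell\K_1(s)\hat g\|_{p'}\le C(1+s^{-\delta})\|g\|_{H^1}.
\end{equation}
Since $\delta<1$, the integral $\int_0^t(i\xi)^\alpha\partial_t^\ell\K_1(s)\hat f(t-s)\,ds$ is also continuous in $L^{p'}$. The Hausdorff--Young inequality now gives the asserted continuity in $L^p$.

Finally, $\hat u(t)=\hat f_0+\int_0^tV_1(\tau)\,d\tau$ and $f_0\in H^3$. So case (a) shows that $u\in C([0,\infty);H^3)\cap C^1([0,\infty);H^1)$. The function $u$ solves the linear problem by Section 2.3.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

Only case (a) of Proposition \ref{prop:lin} is used here. By H\"older's inequality and \eqref{eq:Sob},
\begin{equation}\label{eq:B}
\begin{aligned}
\|B(u,v)\|_1&\le C\|\nabla u\|_2\|\nabla^2v\|_2,\\
\|B(u,v)\|_{H^1}&\le C\big(\|\nabla u\|_\infty\|\nabla^2v\|_{H^1}+\|\nabla^2u\|_6\|\nabla^2v\|_3\big)\\
&\le C\big(\|\nabla u\|_2^{\frac14}\|\nabla^3u\|_2^{\frac34}+\|\nabla^3u\|_2\big)\|\nabla^2v\|_{H^1}.
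\end{aligned}
\end{equation}
For $u\in C([0,\infty);H^3)$ put
\[
\|u\|_X=\sup_{t\ge0}\sum_{\alpha=1}^3(1+t)^{\frac14+\frac\alpha2}\|\nabla^\alpha u(t)\|_2 .
\]
Since $\frac34+\frac54=2$ and $\frac32+\frac54=\frac{11}4$, the estimates \eqref{eq:B} show that $B(u,v)\in Z$ whenever $\|u\|_X$ and $\|v\|_X$ are finite, with
\[
\|B(u,v)\|_Z\le C\|u\|_X\|v\|_X .
\]
On the other hand, $\|S(f_0,f_1,f)\|_X\le C(\varepsilon+\|f\|_Z)$ by \eqref{eq:decay}.

Consider $\Phi(f)=F(S(f_0,f_1,f))$ on the closed ball $\|f\|_Z\le\varepsilon$. The map $S$ is linear, and $F(u)-F(v)=B(u-v,u)+B(v,u-v)$. Hence, for $f$ and $g$ in this ball,
\[
\|\Phi(f)\|_Z\le C\varepsilon^2,\qquad\|\Phi(f)-\Phi(g)\|_Z\le C\varepsilon\|f-g\|_Z .
\]
If $C\varepsilon_0\le\frac12$, then $\Phi$ is a contraction of the ball and has a fixed point $f$. The function $u=S(f_0,f_1,f)$ solves \eqref{eq:main} and belongs to the class \eqref{eq:class}. The decay estimates are \eqref{eq:decay} in case (a), with $N\le2\varepsilon$.

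For uniqueness, let $v$ be any solution in the class \eqref{eq:class}, not necessarily small. Then $v\in C([0,\infty);H^3)$, so $F(v)\in C([0,\infty);L^1\cap H^1)$ by \eqref{eq:B}. By Section 2.3, $u-v$ is given by \eqref{eq:V} with zero initial data and source $F(u)-F(v)$. Using \eqref{eq:local} in case (a) and then \eqref{eq:B}, we obtain
\[
\|\nabla(u-v)(t)\|_{H^2}\le C\int_0^t\big(\|\nabla u\|_{H^2}+\|\nabla v\|_{H^2}\big)\|\nabla(u-v)\|_{H^2}\,d\tau .
\]
Gronwall's inequality gives $\nabla(u-v)=0$. Since $u(t)-v(t)\in L^2$, we conclude that $u=v$. \qed

\section{Smoothing effect and asymptotic profiles}

The solution just constructed is $u=S(f_0,f_1,F(u))$, and $\|F(u)\|_Z\le\varepsilon$. So Proposition \ref{prop:lin} applies to it with $N\le2\varepsilon$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The four estimates are \eqref{eq:decay} in cases (b), (c) and (d). The continuity statement in cases (b) and (c) gives $u\in C^1((0,\infty);W^{1,\infty})$. For $2\le p<6$, the functions $u$, $\partial_tu$ and $\nabla^2u$ are continuous in $H^1\subset L^p$. By case (d), $\nabla^2\partial_tu$ and $\partial_t^2u$ are continuous in $L^p$ for $t>0$. Hence $u\in C^1((0,\infty);\dot W^{2,p})\cap C^2((0,\infty);L^p)$.
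\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
For $f=F(u)$ we have $(W_0,W_1,W_2)=(G,H,\tilde G)$. The six assertions are \eqref{eq:asym} for the triples in cases (a)--(d).
\end{proof}

\begin{rem}\label{rem:sign}
By the Plancherel theorem and scaling,
\[
t^{\frac52}\|\tilde G(t)\|_2^2=(2\pi)^{-3}\sum_{\beta,\Pi}\beta^2\int_{\R^3}r^2e^{-\nu r^2}\sin^2(\beta\sqrt t\,r)\,|\Pi m|^2\,d\xi .
\]
If $m\ne0$, the Riemann--Lebesgue lemma shows that this has a positive limit as $t\to\infty$. In that case the last assertion of Theorem \ref{thm:profile}, with $p=2$, fails if $\tilde G$ is replaced by any other constant multiple of itself.
\end{rem}

\end{document}
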